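# Sharp moment conditions for uniqueness in the Becker–Döring equations with one or several components

Claude

*Autonomous unpublished manuscript*

**Abstract.** Scholten proved uniqueness for the two-component Becker–Döring system when the coagulation rates grow at most linearly and the initial datum has a finite second moment. We determine the optimal moment condition. For positive fragmentation rates, a moment of order 3/2 suffices. If in addition all rates grow at most like the power 2/3 of the cluster size, finite mass suffices. Both exponents are sharp: we construct distinct mass-conserving solutions with the same initial datum, already for the classical one-component equations. We also find the sharp exponent when rates may vanish, and prove uniqueness for all finite-mass data when the rates are Lipschitz.

## 1. Introduction

Let $d\ge1$, $\Omega=\mathbb N_0^d\setminus\{0\}$ and $|x|=\sum_i|x_i|$. We are given coagulation rates $a^i_x\ge0$ and fragmentation rates $b^i_x\ge 0$, with $b^i_x=0$ if $x-e_i\notin\Omega$. Write $u_i=c_{e_i}$ for the monomer densities, and put
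$$J^i_x=a^i_xu_ic_x-b^i_{x+e_i}c_{x+e_i}\quad(x\in\Omega),\qquad J^i_x=0\quad(x\notin\Omega).$$
The $d$-component Becker–Döring system is
$$\dot c_x=\sum_i\big(J^i_{x-e_i}-J^i_x\big)\quad(|x|\ge2),\qquad \dot u_j=-\sum_iJ^i_{e_j}-\sum_xJ^j_x.\tag{1}$$
For $d=1$ this is the classical system, and for $d=2$ it is the system of [8].

Let $M_p(c)=\sum_x|x|^pc_x$. A *solution* has continuous nonnegative components and locally bounded $M_1$, the sum $\sum_{x,i}(a^i_x+b^i_x)c_x$ is locally integrable in time, and (1) holds in integrated form. The initial datum $c^0\geq 0$ always has $M_1(c^0)<\infty$. We put $\rho_i=\sum_xx_ic^0_x$.

### Known results

**Two components.** For $a=O(|x|)$, global solutions exist [3, 8] and all solutions conserve mass [8]. Scholten [8, Theorems 1.1 and 2.11] proves uniqueness if $M_2(c^0)<\infty$. He remarks that $M_{1+\alpha}(c^0)<\infty$ suffices if both $a$ and $b$ are $O(|x|^\alpha)$.

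**One component.** For $a_n=O(n^\alpha)$ with $\alpha\le1$, the uniqueness theorem of Ball, Carr and Penrose [2] applies when $M_{1+\alpha}(c^0)<\infty$. Finite mass suffices if $a_n,b_n=O(n^{1/2})$, by Ball and Carr [1]. It also suffices if $a_{n+1}-a_n\le K$ and $b_n-b_{n+1}\le K$, by Laurençot and Mischler [7]. See [5] for a survey. Scholten notes that the argument of [7] does not readily extend to two components.

I am not aware of an earlier example of non-uniqueness for (1) with $a=O(|x|)$.

### New results

For $0\le\alpha\le\beta\le1$ we assume

**(H)** $a^i_x\le K|x|^\alpha$ and, if $\beta<1$, also $b^i_x\le K|x|^\beta$.

Thus $\beta=1$ places no restriction on $b$. We use two further conditions.

**(P)** For each $i$ with $\rho_i>0$, either $c^0_{e_i}>0$, or $b^i_xc^0_x>0$ for some $x$.

**(L)** For all $x\in\Omega$, all $j$ and all $i\ne j$,
$$a^j_{x+e_j}-a^j_x\le K,\qquad b^j_x-b^j_{x+e_j}\le K,\qquad |a^i_{x+e_j}-a^i_x|+|b^i_{x+e_j}-b^i_x|\le K.$$

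Condition (P) holds for every datum if all $b^i_{x+e_i}$ with $x\in\Omega$ are positive, in particular under detailed balance. It holds for all rates if every type of monomer is initially present.

**Theorem 1.** *Let $d\ge1$ and assume (H). Then (1) has at most one solution with datum $c^0$ in each of the following cases:*

* *(a) (P) holds and $M_{\beta+\alpha/2}(c^0)<\infty$;*
* *(b) $M_{\beta+\alpha}(c^0)<\infty$;*
* *(c) (L) holds.*

For $d\le2$ there is therefore exactly one global solution. Scholten's uniqueness theorem is case (b) with $d=2$ and $\alpha=\beta=1$. Case (c) extends [7] to every $d$. Case (a) improves the known results even for $d=1$. The table compares the required moment orders for $d=2$ under (P).

| Rates | Order in [8] | Order here |
|---|---|---|
| $a=O(\lvert x\rvert)$, any $b$ | $2$ | $3/2$ |
| $a=O(\lvert x\rvert^\alpha)$, any $b$ | $2$ | $1+\alpha/2$ |
| $a,b=O(\lvert x\rvert^\alpha)$ | $1+\alpha$ | $\max(1,3\alpha/2)$ |
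| $a,b$ Lipschitz | $2$ | $1$ |

The exponents in (a) and (b) are optimal.

**Theorem 2.** *Let $0<\alpha\le\beta\le1$ and $1\le p<\beta+\alpha/2$. For $d=1$ and $a_n=n^\alpha$, there are rates $n^\alpha\le b_n\le4n^\beta$ $(n\ge2)$ and a strictly positive datum with $M_p(c^0)<\infty$ for which (1) has two global mass-conserving solutions. They differ at arbitrarily small times. The same holds for every $d$, with $a^i_x=a_{|x|}$ and $b^i_x=b_{|x|}x_i/|x|$.*

So for positive rates of order $O(|x|^\alpha)$, finite mass guarantees uniqueness exactly when $\alpha\le2/3$. The endpoint is the physical exponent for surface attachment.

**Theorem 3.** *Let $d=2$, $0<\alpha\le\beta\le1$ and $1\le p<\beta+\alpha$. There are rates $0\le a^i_x\le|x|^\alpha$, $0\le b^i_x\le|x|^\beta$ and a datum with $M_p(c^0)<\infty$ for which (1) has two global solutions.*

In particular, (P) cannot be dropped from Theorem 1(a). The examples in Theorems 2 and 3 depend on $p$. As a by-product, Section 6 proves the entropy equation for all finite-mass data with $\rho_i>0$.

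The proofs use the fact that, given the monomer densities, each cluster performs a Markov chain. The gain from $\alpha$ to $\alpha/2$ comes from a Cramér–Rao type inequality for this chain. Such inequalities are familiar in sensitivity analysis [4], and we prove the one we need. A different probabilistic approach to uniqueness for coagulation–fragmentation equations appears in [6].

## 2. Duality with a tagged cluster

We assume (H) and work on a bounded interval $[0,T]$. Put
$$\Omega_N=\{x\in\Omega:|x|\le N\},\qquad\nabla_i\phi(x)=\phi(x+e_i)-\phi(x),\qquad g_j(x)=x_j\mathbf 1_{|x|\ge2}.$$

### Boundary terms

For a solution $c$ let
$$\omega_N(c)=\int_0^T\sum_{|x|=N}\sum_i\big(a^i_xu_ic_x+b^i_{x+e_i}c_{x+e_i}\big)\,dt.$$
Then $\sum_N\omega_N(c)<\infty$. Since $\sum 1/N=\infty$, for any two solutions $c,\tilde c$ there is a sequence $N\to\infty$ along which $N(\omega_N(c)+\omega_N(\tilde c))\to0$. We call such a sequence *good*.

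If $\phi$ vanishes on $\{|x|=1\}$, summation by parts gives
$$\sum_{x\in\Omega_N}\phi(x)\dot c_x=\sum_i\Big(\sum_{|x|<N}\nabla_i\phi(x)J^i_x-\sum_{|x|=N}\phi(x)J^i_x\Big).\tag{2}$$
Take $\phi=g_j$, for which $\nabla_ig_j(x)=\delta_{ij}+\mathbf 1_{x=e_j}$. Integrating in time and passing to the limit along a good sequence gives mass conservation:
$$u_j(t)+\sum_xg_j(x)c_x(t)=\rho_j.\tag{3}$$

### The chain

Let $N\ge4$ and $\hat a^i_x=\chi_xa^i_x$, where $\chi$ is one of the cutoffs
$$\chi_x=\mathbf 1_{2\le|x|<N}\quad\text{(sharp)},\qquad \chi_x=\mathbf 1_{|x|\ge2}\min(1,2-2|x|/N)\quad\text{(soft)}.$$
The soft cutoff is used only for Theorem 1(c).

For a continuous $u:[0,T]\to[0,\rho]^d$, let $X$ be the Markov chain on the finite set $\Omega_N$ with time-dependent generator
$$\mathcal G_u\phi(x)=\sum_i\Big(u_i\hat a^i_x\nabla_i\phi(x)+b^i_x\big(\phi(x-e_i)-\phi(x)\big)\Big).$$
Terms with zero rate are omitted. The states with $|x|=1$ are absorbing. We write $E^u_{s,x}$ for the expectation given $X_s=x$. In Sections 2 and 3, constants $C$ depend only on $d,K,\alpha,\beta,\rho,T$, and never on $N$.

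Fix $t\le T$ and a function $g$ vanishing on $\{|x|=1\}$. The function $\phi^u(s,x)=E^u_{s,x}g(X_t)$ solves $\partial_s\phi^u+\mathcal G_u\phi^u=0$ and vanishes on $\{|x|=1\}$. Define
$$\Phi_g[u,c^0](t)=\sum_{x\in\Omega_N}c^0_x\phi^u(0,x)+\int_0^t\sum_{i,l}a^i_{e_l}u_i(s)u_l(s)\phi^u(s,e_i+e_l)\,ds.\tag{4}$$
If $c$ is a solution with monomer densities $u$, then (2) with $\phi=\phi^u(s,\cdot)$ gives
$$\sum_{x\in\Omega_N}g(x)c_x(t)=\Phi_g[u,c^0](t)+\int_0^t\sum_i\Big(\sum_{2\le|x|<N}(1-\chi_x)a^i_xu_ic_x\nabla_i\phi^u-\sum_{|x|=N}\phi^uJ^i_x\Big)ds.\tag{5}$$
The first error sum vanishes for the sharp cutoff.

**Lemma 4.** *For $0\le s\le t\le T$ and $0\le r\le2$,*
$$E^u_{s,x}|X_t|^r\le C|x|^r,\qquad E^u_{s,x}|X_t-x|^2\le C|x|^{2\beta}.$$

*Proof.* Downward jumps decrease $|y|^2$, so $\mathcal G_u|y|^2\le C|y|^2$. Grönwall's and Jensen's inequalities give the first bound. For $\beta=1$ the second bound follows from the first.

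For $\beta<1$, the total jump rate at $y$ is at most $C|y|^\beta\le C(|x|^\beta+|y-x|)$. Each jump increases $|y-x|^2$ by at most $2|y-x|+1$. Hence $\mathcal G_u|y-x|^2\le C(|x|^{2\beta}+|y-x|^2)$, and Grönwall's inequality applies. ∎

In the rest of this section $g=g_j$. Since $|g_j(y)-g_j(x)|\le2|y-x|$, Lemma 4 gives $|\phi^u(s,x)-g_j(x)|\le C|x|^\beta$, and
$$0\le\phi^u(s,x)\le C|x|,\qquad|\nabla_i\phi^u(s,x)|\le C|x|^\beta,\qquad \operatorname{Var}^u_{s,x}g_j(X_t)\le C|x|^{2\beta}.\tag{6}$$

The next lemma is the analytic form of a standard coupling argument.

**Lemma 5.** *Under (L), with the soft cutoff, $|\nabla_i\phi^u|\le C$.*

*Proof.* We have $a^i_x|\chi_{x+e_l}-\chi_x|\le2K$. So the rates $\hat a,b$ satisfy (L) on $\Omega_N$ with constant $3K$.

Write $\phi=\phi^u$ and $m(s)=\max_{l,\,|x|<N}|\nabla_l\phi(s,x)|$. Fix $s$, choose $(l,x)$ attaining the maximum, and let $y=x+e_l$. Replacing $\phi$ by $-\phi$ if necessary, assume $\nabla_l\phi(x)=m$. We estimate $\mathcal G_u\phi(y)-\mathcal G_u\phi(x)$ one jump direction at a time.

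The jump $e_l$ contributes at most $u_l(\hat a^l_y-\hat a^l_x)m$. The jump $-e_l$ contributes at most $(b^l_x-b^l_y)m$. A jump $z=\pm e_i$ with $i\neq l$, with rates $r_x$ and $r_y$, contributes at most
$$\min(r_x,r_y)\big(\nabla_l\phi(x+z)-m\big)+|r_x-r_y|\,m\le|r_x-r_y|\,m.$$
The function $m$ is a maximum of finitely many $C^1$ functions, so these bounds give $-m'\le Cm$ almost everywhere. Since $m(t)\le2$, the claim follows. ∎

For two continuous functions $u,v:[0,T]\to[0,\rho]^d$ put
$$S(t)=\int_0^t|u-v|\,ds,\qquad I(t)=\int_0^t\sum_i\frac{(u_i-v_i)^2}{u_i+v_i}\,ds,$$
with $0/0=0$. Both integrands are continuous.

**Lemma 6.** *For $0\le s\le t$,*
$$|\phi^u(s,x)-\phi^v(s,x)|\le C|x|^{\beta+\alpha}S(t),\tag{7}$$
$$|\phi^u(s,x)-\phi^v(s,x)|\le C|x|^{\beta+\alpha/2}I(t)^{1/2}.\tag{8}$$
*Under (L), with the soft cutoff, the left side is also at most $C|x|S(t)$.*

*Proof.* Let $u^\theta=\theta u+(1-\theta)v$ for $0\le\theta\le1$. Write $\phi=\phi^{u^\theta}$ and $E=E^{u^\theta}_{s,x}$. Differentiating the backward equation in $\theta$ and using Duhamel's formula gives
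$$\partial_\theta\phi(s,x)=E\int_s^t\sum_i(u_i-v_i)(r)\,\hat a^i_{X_r}\nabla_i\phi(r,X_r)\,dr.$$
Now (6) and Lemma 4 give (7), and Lemmas 4 and 5 give the last assertion.

For (8), note that
$$(\partial_r+\mathcal G_{u^\theta})\phi^2=\mathcal G_{u^\theta}\phi^2-2\phi\,\mathcal G_{u^\theta}\phi\ge\sum_iu^\theta_i\hat a^i(\nabla_i\phi)^2.$$
By Dynkin's formula and (6),
$$E\int_s^t\sum_iu^\theta_i\hat a^i_{X_r}\big(\nabla_i\phi(r,X_r)\big)^2dr\le \operatorname{Var}g_j(X_t)\le C|x|^{2\beta}.$$
Also $u^\theta_i\ge\min(\theta,1-\theta)(u_i+v_i)$ and $E\hat a^i_{X_r}\le C|x|^\alpha$. The Cauchy–Schwarz inequality therefore gives, for $0<\theta<1$,
$$|\partial_\theta\phi(s,x)|\le C|x|^\beta\Big(\int_s^t\sum_i\frac{(u_i-v_i)^2}{u_i^\theta}E\hat a^i_{X_r}\,dr\Big)^{1/2}\le\frac{C|x|^{\beta+\alpha/2}I(t)^{1/2}}{\min(\theta,1-\theta)^{1/2}}.$$
The right side is integrable in $\theta$, which proves (8). ∎

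Applying (7) with $|x|=2$ to the integral in (4), we obtain
$$\big|\Phi_{g_j}[u,c^0](t)-\Phi_{g_j}[v,c^0](t)\big|\le CS(t)+\sum_{x\in\Omega_N}c^0_x\,|\phi^u(0,x)-\phi^v(0,x)|.\tag{9}$$

## 3. Proof of Theorem 1

Let $c,\tilde c$ be solutions on $[0,T]$ with datum $c^0$ and monomer densities $u,v$. By (3), $|u|,|v|\le\rho:=M_1(c^0)$.

Use (5) with $g=g_j$. In cases (a) and (b) take the sharp cutoff. By (6), the error is at most $CN\omega_N(c)$. In case (c) take the soft cutoff. By Lemma 5, the additional error is at most $C\int_0^T\sum_{|x|>N/2}|x|c_x\,dt$, which tends to zero. So in all cases, along a good sequence,
$$\Phi_{g_j}[u,c^0](t)\to\rho_j-u_j(t),\qquad \Phi_{g_j}[v,c^0](t)\to\rho_j-v_j(t).$$

**Cases (b) and (c).** By (9) and Lemma 6, $|u(t)-v(t)|\le C'S(t)$ with a finite constant $C'$. Grönwall's inequality gives $u=v$.

**Case (a).** From (1), almost everywhere,
$$\dot u_j\ge-Cu_j+\sum_xb^j_xc_x,\qquad\dot c_x\ge-C_xc_x\quad(|x|\ge2),\tag{10}$$
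with finite constants $C_x$. By (P) there is therefore $\lambda>0$ such that $u_j(t),v_j(t)\ge\lambda t$ on $[0,T]$ whenever $\rho_j>0$. If $\rho_j=0$, then $u_j=v_j=0$. Hence
$$I'(t)\le\frac{|u(t)-v(t)|^2}{2\lambda t}.$$

In (9), use (7) for $|x|\le n$ and (8) for $|x|>n$. This gives
$$|u(t)-v(t)|\le C_nS(t)+\eta_nI(t)^{1/2},\qquad\eta_n=C\sum_{|x|>n}|x|^{\beta+\alpha/2}c^0_x.$$
Fix $n$ with $\eta_n^2\le\lambda/2$. By Cauchy–Schwarz, $S(t)^2\le2\rho tI(t)$. Consequently
$$I'(t)\le\Big(C'+\frac1{2t}\Big)I(t)$$
for a finite constant $C'$. We conclude as in Nagumo's criterion. The function $t^{-1/2}e^{-C't}I(t)$ is nonincreasing, and it tends to $0$ as $t\downarrow0$ because $I(t)\le2\rho t$. So $I=0$ and $u=v$.

**The other components.** Apply (5) with the sharp cutoff and $g=\mathbf 1_{\{y\}}$, where $|y|\ge2$. Since $u=v$ and $0\le\phi^u\le1$, we get $|c_y(t)-\tilde c_y(t)|\le\omega_N(c)+\omega_N(\tilde c)\to0$. ∎

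## 4. Proof of Theorem 2

The *$N$-truncated system* is (1) on $\Omega_N$, with $J^i_x$ replaced by $0$ for $|x|\ge N$. It is a finite mass-action system, so it has a global nonnegative mass-conserving solution, which we extend by zero. For this solution, (5) holds with the sharp cutoff and without error terms.

**Lemma 7.** *Let $a,b=O(|x|)$ and $1<p\le2$. Consider truncated solutions with $N\to\infty$ whose data have bounded $M_p$ and converge componentwise to $c^0$. Then a subsequence converges, componentwise and locally uniformly in time, to a global solution with datum $c^0$.*

*Proof.* By (5) with $g=|x|^p\mathbf 1_{|x|\ge2}$ and Lemma 4, $M_p$ is bounded on bounded time intervals, uniformly in $N$. So each $\dot c_x$ is bounded, and $\sum_{|x|\ge n}|J^i_x|=O(n^{1-p})$, both uniformly in $N$. The Arzelà–Ascoli theorem gives a convergent subsequence, and the tail bound lets us pass to the limit in the integrated equations. ∎

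The construction places small populations of clusters at sizes $n_k\to\infty$. Left alone, part of population $k$ diffuses across a plateau, slides down a ramp, and reaches a region of fast fragmentation, where it releases monomers. The monomers released by population $k+1$ prevent population $k$ from doing this. Thus population $k$ is active exactly when population $k+1$ is not. The even and the odd pattern will give two solutions.

### Step 0. Rates and datum

Let $d=1$. We may assume $p>1$. Fix an integer $q\ge5$ with
$$p<\beta+\frac\alpha2\cdot\frac{q-2}{q+1}.$$
Let $R$ be a large perfect square. In this section, constants $C$ depend only on $\alpha,\beta,q$. All inequalities are asserted for $R$ sufficiently large in terms of $\alpha,\beta,q$.

For $k\ge3$ define
$$L_k=R^{qk},\qquad t_k=R^{-2k},\qquad s_k=Rt_k,\qquad A_k=\frac{64L_k^2}{t_k},\qquad n_k=\lceil A_k^{1/\alpha}\rceil,$$
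$$D_k=R^{q+5/2}L_k,\qquad\delta_k=\frac{R^{q+2}}{L_k},\qquad\mu_k=\frac{R^q}{L_kt_k},\qquad\varepsilon_k=\mu_kn_k^{-\beta}.$$
Then
$$2L_k\le D_k\le n_k/8,\qquad n_{k+1}>4n_k,\qquad\delta_k\le R^{2-2q},\qquad\mu_{k+1}=R^{2-q}\mu_k.$$

Put $a_y=y^\alpha$ and, for $y\ge2$,
$$b_y=\begin{cases}y^\alpha&\text{if }n_k-L_k<y<2n_k\quad\text{(plateau)},\\(1+\delta_k)y^\alpha&\text{if }n_k-D_k<y\le n_k-L_k\quad\text{(ramp)},\\4y^\beta&\text{at all other sites}\quad\text{(cliff)}.\end{cases}$$
Note that $A_k/2\le a_y\le4A_k$ for $n_k/2\le y\le2n_k$.

Let $Q_y=\prod_{l=2}^ya_{l-1}/b_l$, with $Q_1=1$. This is an equilibrium of every truncated system. Each factor is at most $1$, and at most $1/4$ if $l$ is a cliff site. All non-cliff sites lie in $\bigcup_k(3n_k/4,2n_k)$, so at least $y/8-1$ of the sites $2,\dots,y$ are cliff sites. Thus $Q_y\le4^{1-y/8}$, uniformly in $R$.

By the choice of $q$, the terms $\varepsilon_kn_k^p=\mu_kn_k^{p-\beta}$ decay geometrically in $k$. Choose $k_0\ge3$ with $\sum_{k\ge k_0}\varepsilon_kn_k^p\le1$, and set
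$$c^0=Q+\sum_{k\ge k_0}\varepsilon_k\mathbf 1_{\{n_k\}}.$$
Then $c^0>0$, $c^0_1=1$ and $M_p(c^0)\le C$.

Fix $m\ge k_0$ and solve the system truncated at $N=2n_m$, with datum $c^0|_{\Omega_N}$. Let $u\le C$ be its monomer density, and put $w=u-1$. For $k_0\le k\le m$, let $X^k$ be the chain with generator $\mathcal G=\mathcal G_u$ and $X^k_0=n_k$.

### Step 1. The monomer excess

For $g(y)=y\mathbf 1_{y\ge2}$ we have $\mathcal Gg=w\hat a-\kappa$, where
$$\kappa(y)=(1+\mathbf 1_{y=2})b_y-\hat a_y\in[0,8y^\beta].$$
Define the release rates
$$f_k(t)=\varepsilon_kE\kappa(X^k_t)\quad(k_0\le k\le m),\qquad f_k=0\quad\text{for all other }k,$$
and let $F(t)=\int_0^t\sum_kf_k\,ds$. By Lemma 4, $0\le f_k\le C\mu_k$ on $[0,1]$. So $F$ is nondecreasing and $F(t)\le Ct$.

Mass conservation, together with (5) for our solution and for the equilibrium $Q$, gives
$$w(t)=\Phi_g[1,Q](t)-\Phi_g[u,Q](t)+F(t)-\int_0^tw(s)\sum_{k=k_0}^m\varepsilon_kE\hat a_{X^k_s}\,ds.$$
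By (7), (9), Lemma 4 and $M_2(Q)\le C$, it follows that
$$|w(t)-F(t)|\le C\int_0^t|w|\,ds\qquad(t\le1).$$
Choose $T\le1/200$, depending only on $\alpha,\beta,q$, such that $CT\le1/4$ here and $F(T)\le1/2$. Then $\sup_{[0,t]}|w|\le\frac43F(t)$ for $t\le T$, and so
$$0\le\tfrac12F(t)\le w(t)\le2F(t)\le1\qquad(0\le t\le T).\tag{11}$$
From now on all times lie in $[0,T]$. For large $R$ we have $2s_k\le T$ for all $k\geq3$.

### Step 2. Exit estimates

Fix $k\in[k_0,m]$, and drop the index $k$ from $X,n,L,D,A,\delta$. For $H\in\{L,D\}$, let $\tau_H$ be the exit time of $X$ from $(n-H,2n)$.

We have $\kappa=0$ on the plateau and $\kappa\le\delta n^\beta$ on the ramp. The strong Markov property at $\tau_H$ and Lemma 4 therefore give
$$f_k(t)\le C\mu_kP(\tau_L\le t),\qquad f_k(t)\le\delta\mu_k+C\mu_kP(\tau_D\le t).\tag{12}$$

We claim that for every $h>0$,
$$P(\tau_H\le t)\le(11t)^n+(1+h)^{-H}\exp\Big(4Ah\int_0^t\big[\delta\mathbf 1_{H=D}+(h-w(s))_+\big]ds\Big).\tag{13}$$
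An exit at $2n$ needs at least $n$ upward jumps, which occur at rate at most $4n$. Its probability is at most $(4nt)^n/n!\le(11t)^n$. For an exit at $n-H$, let $\psi(y)=(1+h)^{n-y}$. On $(n-H,2n)$,
$$\mathcal G\psi=ha_y\Big(\frac{b_y}{a_y}-1+\frac{h-w}{1+h}\Big)\psi\le4Ah\big[\delta\mathbf 1_{H=D}+(h-w)_+\big]\psi.$$
So $\psi(X_t)$ divided by the exponential in (13), stopped at $\tau_H$, is a supermartingale with initial value $1$. This proves (13).

Below we use $(11t)^n\le2^{-\sqrt R}$, and $(1+h)^{-H}\le2^{-hH}$ for $h\le1$.

### Step 3. No early release

Take $H=L$ and $h=L^{-1}(t_k/t)^{1/2}$ in (13). The argument of the exponential is at most $4Ah^2t=256$. Also
$$(1+h)^L\ge\binom L{8q}h^{8q}\ge\Big(\frac{Lh}{8q}\Big)^{8q},\qquad(11t)^n\le(11t)^{4q}.$$
So (12) gives $f_k(t)\le C\mu_k(t/t_k)^{4q}$, for every $k$.

Apply this to an index $j<k$ at a time $t\le2s_k$. Then $t/t_j\le2R^{-(k-j)}$ and $\mu_j\le R^{3q(k-j)}\mu_{k+2}$. Hence $f_j(t)\le CR^{-q(k-j)}\mu_{k+2}$. Using $f_j\le C\mu_j$ for $j\ge k+2$, we obtain
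$$\sum_{j\notin\{k,k+1\}}f_j(t)\le C\mu_{k+2}\qquad(t\le2s_k).\tag{14}$$

Next take $H=D$, $h=R^{-q-2}/L$ and $t\le t_k$. The argument of the exponential is at most $4Ah(\delta+h)t_k\le512$, and $hD=\sqrt R$. By (12),
$$f_k(t)\le\mu_k\big(R^{2-2q}+C2^{-\sqrt R}\big)\le\mu_{k+2}\qquad(t\le t_k).\tag{15}$$

Call an index $k$ **active** if $f_k\ge\mu_k/8$ on $[s_k,T]$, and **silent** if $f_k\le\mu_{k+1}$ on $[0,T]$.

### Step 4. If $k+1$ is active, then $k$ is silent

For $t\ge2s_{k+1}$, (11) gives
$$w(t)\ge\frac{\mu_{k+1}s_{k+1}}{16}=\frac R{16L}\ge h:=\frac{\sqrt R}L.$$
Use this $h$ in (13), with $H=L$. Since $s_{k+1}=t_k/R$, the argument of the exponential is at most $8Ah^2s_{k+1}=512$, for every $t\le T$. By (12), $f_k\le C2^{-\sqrt R}\mu_k\le\mu_{k+1}$.

### Step 5. If $k+1$ is silent, then $k$ is active

By (11), (14), (15) and the silence of $k+1$,
$$w\le C\mu_{k+2}t_k=\frac{CR^{4-q}}L\le\frac C{RL}\qquad\text{on }[0,t_k].$$
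By (11), (14) and $f_k+f_{k+1}\le C\mu_k$,
$$w\le C\mu_ks_k=\frac{C\delta}R\le\frac\delta4\qquad\text{on }[0,s_k].$$
We follow $X$ through three stages, using the strong Markov property between them.

*(i) The chain reaches $n-2L$ before time $t_k$ with probability at least $1/4$.*

Let $Y=X-n$. Let $\sigma$ be the minimum of $t_k$ and the first time at which $|Y|=2L$. Before $\sigma$ the chain is on the plateau or the ramp, so $\mathcal GY=aw-\kappa\le4Aw$. Hence $EY_\sigma\le CL/R\le L/2$. Markov's inequality for $Y_\sigma+2L\geq0$ gives $P(Y_\sigma=2L)\le5/8$.

Before $\sigma$, we have $\kappa>0$ only where $Y<0$. Therefore
$$\mathcal GY^2=ua+b+2Y(aw-\kappa)\ge a(2-4Lw)\ge A/2.$$
Since $Y_\sigma^2\le4L^2$, we get $E\sigma\le8L^2/A=t_k/8$, and so $P(\sigma=t_k)\le1/8$. The remaining event has probability at least $1/4$.

*(ii) From $n-2L$ at a time at most $t_k$, it reaches $n-2D$ by time $s_k$ with probability at least $3/4$.*

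Stop the chain at time $s_k$ or when it leaves $(n-2D,n-L)$. Until then, $b\ge(1+\delta)a$ and $u\le\zeta:=1+\delta/4$. Thus
$$\mathcal G\zeta^y=\zeta^{y-1}(\zeta-1)(\zeta ua_y-b_y)\le0.$$
So the probability of stopping at $n-L$ is at most $\zeta^{-L}\le4/(\delta L)\le4/R$.

The downward drift $b-ua$ is at least $A\delta/4$. The expected duration of this stage is therefore at most $8D/(A\delta)=\sqrt R\,t_k/8$. Since $s_k-t_k=(R-1)t_k$, the probability of no exit by time $s_k$ is at most $\sqrt R/(8(R-1))$. This proves (ii).

*(iii) From $n-2D$, it stays in $(n/2,n-D)$ until time $T$ with probability at least $3/4$.*

This interval consists of cliff sites, where $b\ge2ua$. Hence $2^X$ is a supermartingale until the exit time, and an upper exit has probability at most $2^{-D}$. A lower exit needs at least $n/4$ downward jumps, which occur at rate at most $4n$. Its probability is at most $16T\le0.08$. This proves (iii).

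Together, the three stages show that with probability at least $9/64>1/8$, the chain lies in $(n/2,n-D)$ throughout $[s_k,T]$. There $\kappa(y)\ge3y^\beta\ge n^\beta$. So $f_k\ge\mu_k/8$ on $[s_k,T]$, and $k$ is active.

### Step 6. Two solutions

The index $m+1$ is silent, since $f_{m+1}=0$. By Steps 4 and 5 and downward induction, an index $k\in[k_0,m]$ is active if $m-k$ is even and silent if $m-k$ is odd. From (11) and (14),
$$w(2s_k)\ge\frac{\mu_ks_k}{16}\quad(m-k\text{ even}),\qquad w(2s_k)\le C\mu_{k+1}s_k\le\frac{\mu_ks_k}{32}\quad(m-k\text{ odd}).$$

Apply Lemma 7 once along even $m$ and once along odd $m$. This gives two global solutions with datum $c^0$, and both conserve mass by (3). For every $k\ge k_0$, their monomer densities differ by at least $\mu_ks_k/32$ at time $2s_k$. This proves Theorem 2 for $d=1$.

### Step 7. Several components

We colour the monomers, as in [9]. Let $\pi_x=d^{-|x|}|x|!/\prod_ix_i!$. Given a one-component solution with fluxes $J_n$, put $c_x=\pi_xc_{|x|}$. With the rates in the theorem, $J^i_x=\pi_xJ_{|x|}/d$. Moreover,
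$$\sum_{i:\,x_i>0}\pi_{x-e_i}=d\,\pi_x,\qquad\sum_{|x|=n}\pi_x=1.$$
Hence $(c_x)$ solves (1). The two solutions of Step 6 give two solutions with the same positive datum and the same value of $M_p(c^0)$. ∎

## 5. Proof of Theorem 3

We may assume $p>1$. Choose $r\in(p,\alpha+\beta)$ and put $\gamma=(r-\beta)/\alpha\in(0,1)$. For $n\in\mathcal N=\{2,4,8,\dots\}$ and $l\ge2$, set
$$a^1_{(n,1)}=n^\alpha,\qquad b^2_{(n+1,1)}=1,\qquad b^1_{(l,0)}=l^\beta,\qquad c^0_{(n,1)}=n^{-r}.$$
All other rates and initial densities are zero. Then $M_p(c^0)<\infty$. All fluxes vanish at $c^0$, so $c\equiv c^0$ is a solution.

For a second solution, solve the $N$-truncated system with datum $c^0|_{\Omega_N}$, modified by $u_1(0)=N^{-\alpha/2}$. Let $U(t)=\int_0^tu_1\,ds$. Fix $T\le1/6$, independent of $N$, such that $U(T)\le1$. In this section, constants $C$ are independent of $N$ and $t$.

By (10),
$$\dot u_1\ge-Cu_1+B,\qquad B=\sum_{l\ge2}l^\beta c_{(l,0)}.\tag{16}$$
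In particular $U(t)\ge tN^{-\alpha/2}/C$.

Let $N^{-\alpha/4}\le t\le T/4$, and let $n$ be the least element of $\mathcal N$ with $n^\alpha U(t)\ge1$. For large $N$,
$$n\le2U(t)^{-1/\alpha}\le CN^{3/4}\le N-2.$$
The chain started at $(n,1)$ behaves as follows.

1. It jumps to $(n+1,1)$ by time $t$ with probability $1-e^{-n^\alpha U(t)}\ge1/2$.
2. It then jumps to $(n+1,0)$ within a further time $t$ with probability $1-e^{-t}\geq t/2$.
3. The expected number of later jumps up to time $T$ is at most $(n+1)T\le n/4$. So with probability at least $1/2$ there are fewer than $n/2$ of them.

By (5), it follows that $B(s)\ge tn^{\beta-r}/C\ge tU(t)^\gamma/C$ for $2t\le s\le T$. Integrating (16) twice gives
$$U(4t)\ge t^3U(t)^\gamma/C.$$

Put $y_j=-\ln U(4^{-j}T)$, and let $\ell$ be the largest integer with $4^{-\ell}T\ge N^{-\alpha/4}$. Then $y_{j-1}\le Cj+\gamma y_j$ for $1\le j\le\ell$. Also $y_\ell\le C\ln N\le C\ell$ for large $N$. Hence
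$$y_0\le C\sum_{j\ge1}j\gamma^{j-1}+C\ell\gamma^\ell\le C.$$
So $U(T)\ge e^{-C}$ uniformly in $N$. Lemma 7 now gives a solution with datum $c^0$ and $\int_0^Tu_1\,dt>0$. It differs from the stationary solution. ∎

## 6. The entropy equation

Assume detailed balance: $a^i_x>0$ and $b^i_{x+e_i}Q_{x+e_i}=a^i_xQ_x$, with $Q_x>0$ and $Q_{e_i}=1$. Put $h_x=\ln(c_x/Q_x)$ and
$$V=\sum_xc_x(h_x-1),\qquad\mathcal D^i_x=J^i_x(h_x+h_{e_i}-h_{x+e_i})\ge0,\qquad\mathcal D=\sum_{x,i}\mathcal D^i_x.$$
For $d=2$, the identity below is proved in [8, Theorem 2.17] under the further assumptions $a,b=O(|x|^\alpha)$ with $\alpha<1$ and $M_{1+\alpha}(c^0)<\infty$. We follow the two-sided estimate used there and in [2], but pass to the limit along a good sequence.

**Proposition 8.** *Suppose that $a^i_x\le K|x|$, $|\ln Q_x|\le K|x|$, and all $\rho_i>0$. Then every solution satisfies*
$$V(c(t))+\int_0^t\mathcal D\,ds=V(c^0).$$

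*Proof.* By (10), $u_i(t)\ge\lambda t$ on $[0,T]$ for some $\lambda>0$. Induction on $|x|$ in (1) then gives $c_x(t)>0$ for $t>0$. We have $c_x\le1$ for large $|x|$, and
$$z|\ln z|\le yz+e^{-y}\qquad(0\le z\le1,\ y\ge0).\tag{17}$$
By (3) and Dini's theorem, $\sum|x|c_x(t)$ converges uniformly on $[0,T]$. By (17) with $y=|x|$, the partial sums $V_N$ over $\Omega_N$ converge uniformly to $V$. In particular $V(c(t))$ is continuous.

For almost every $t>0$, with summation over $i$ understood,
$$\begin{aligned}\dot V_N&=-\sum_{|x|<N}\mathcal D^i_x-\sum_{|x|=N}h_xJ^i_x-\sum_{|x|\ge N}h_{e_i}J^i_x\\&=-\sum_{|x|\le N}\mathcal D^i_x-\sum_{|x|=N}h_{x+e_i}J^i_x-\sum_{|x|>N}h_{e_i}J^i_x.\end{aligned}$$
On $[t_0,t]$ with $t_0>0$, the last sum in each line tends to zero in $L^1$.

For $|x|=N$ large,
$$-h_xJ^i_x\le a^i_xu_ic_x|\ln c_x|+KN|J^i_x|,$$
$$h_{x+e_i}J^i_x\le b^i_{x+e_i}c_{x+e_i}|\ln c_{x+e_i}|+K(N+1)|J^i_x|.$$
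The rates here are at most $e^{CN}$, and the shell $\{|x|=N\}$ has polynomially many sites. Apply (17) with $y=\Lambda N$, where $\Lambda$ is large and fixed. Summed over the shell and integrated in time, both right sides are at most $CN\omega_N(c)+o(1)$.

Along a good sequence, the first formula for $\dot V_N$ therefore gives $V(c(t))-V(c(t_0))\le-\int_{t_0}^t\mathcal D\,ds$. The second gives the reverse inequality. Finally let $t_0\downarrow0$. ∎

## References

1. J. M. Ball and J. Carr, *The discrete coagulation-fragmentation equations: existence, uniqueness, and density conservation*, J. Stat. Phys. 61 (1990), 203–234.
2. J. M. Ball, J. Carr and O. Penrose, *The Becker–Döring cluster equations: basic properties and asymptotic behaviour of solutions*, Comm. Math. Phys. 104 (1986), 657–692.
3. R. M. Dunwell, *The Becker–Döring cluster equations*, PhD thesis, as cited in [8].
4. P. Dupuis, M. A. Katsoulakis, Y. Pantazis and P. Plecháč, *Path-space information bounds for uncertainty quantification and sensitivity analysis of stochastic dynamics*, arXiv:1503.05136.
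5. E. Hingant and R. Yvinec, *Deterministic and stochastic Becker–Döring equations: past and recent mathematical developments*, arXiv:1609.00697.
6. B. Jourdain, *Uniqueness via probabilistic interpretation for the discrete coagulation fragmentation equation*, Commun. Math. Sci. 2 (2004), suppl. 1, 75–83.
7. Ph. Laurençot and S. Mischler, *From the Becker–Döring to the Lifshitz–Slyozov–Wagner equations*, J. Stat. Phys. 106 (2002), 957–991.
8. J. Scholten, *The two-component Becker–Döring system: basic properties*, arXiv:2609.29842.
9. J. Scholten, *Long time behaviour of the two-component Becker–Döring system*, arXiv:2609.29891.
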